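\documentclass[a4paper,11pt,english]{smfart}
\usepackage[utf8]{inputenc}
\usepackage[french,english]{babel}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{smfthm}
\theoremstyle{plain}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}^{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title[A short proof of the beating effect]{A short proof of the beating effect in cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\'ebert, Paturel and Thomann found solutions of
\begin{equation*}
\left\{
\begin{aligned}
&i\partial_t u+\partial_{x}^{2}u=\eps^2|v|^{2}u,\quad (t,x)\in\R\times\T,\\
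&i\partial_t v+\partial_{x}^{2}v=\eps^2|u|^{2}v,
\end{aligned}
\right.
\end{equation*}
in which two Fourier modes $p$ and $q$ exchange their energy periodically for $|t|\leq\eps^{-3}$. We give a short, self-contained proof, based on a reflection symmetry, one Gronwall estimate and one scalar differential equation. We also correct one clause of their statement: the analytic bound on the remainder can be uniform in $p$ and $q$ only if $|p|+|q|=\Oc(|\ln\eps|)$, and we prove it in this whole range.
\end{abstract}

\begin{altabstract}
Nous donnons une preuve courte de l'effet de battement mis en \'evidence par Gr\'ebert, Paturel et Thomann pour deux \'equations de Schr\"odinger cubiques coupl\'ees. Elle repose sur une sym\'etrie, une estimation de Gronwall et une \'equation diff\'erentielle scalaire. Nous d\'eterminons aussi le domaine o\`u la borne analytique sur le reste est uniforme par rapport aux modes.
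\end{altabstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
Let $\T=\R/2\pi\Z$ and $0<\eps\ll1$. The subject of this note is the system
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&i\partial_t u+\partial_{x}^{2}u=\eps^2|v|^{2}u,\quad (t,x)\in\R\times\T,\\
&i\partial_t v+\partial_{x}^{2}v=\eps^2|u|^{2}v.
\end{aligned}
\right.
\end{equation}
Gr\'ebert, Paturel and Thomann \cite{GPT} showed that it has \emph{beating} solutions, whose mass moves back and forth between two Fourier modes over many periods. Their method comes from Gr\'ebert and Villegas-Blas \cite{GV} and Gr\'ebert and Thomann \cite{GT}. They put the Hamiltonian in Birkhoff normal form, extract an integrable system with four degrees of freedom, and reduce it to a pendulum. They then show that three of its integrals are almost conserved, and conclude in action-angle coordinates.

The same beating orbits appear in the work of Vila\c{c}a da Rocha \cite{VR} on modified scattering on $\R\times\T$, and they are related to the unstable tori of \cite{GVR}. For the quintic equation, Haus and Procesi \cite{HP} obtained beating for all times by KAM theory. We are not aware of a proof of the theorem of \cite{GPT} other than the original one.

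The proof given here works directly on the solution. It constructs no canonical transformation and needs neither a phase portrait nor the Arnold--Liouville theorem. The only general results it uses are Picard iteration and Gronwall's lemma. Its ingredients have antecedents, which we list in Section \ref{Sect21}.

\subsection{Beating effect in the system \eqref{cauchy}}
For two integers $p\neq q$ we set
\[
M=\max(|p|,|q|),\qquad \delta_j=\frac{\mathrm{dist}(j,\{p,q\})}{|q-p|}\quad(j\in\Z).
\]

\begin{theo}\label{thm1}
There are absolute constants $C,\eps_0>0$ with the following property. For each $0<\gamma<1/2$ there are a time $0<T_\gamma<C|\ln\gamma|$ and a $2T_\gamma$-periodic function $K_\gamma:\R\to\,]0,1[$, with $K_\gamma(0)=\gamma$ and $K_\gamma(T_\gamma)=1-\gamma$, such that for all integers $p\neq q$ and all $0<\eps<\min(\eps_0,\gamma^2)$ the system \eqref{cauchy} has a solution on $|t|\leq\eps^{-3}$ of the form
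\begin{equation}\label{descr}
\begin{aligned}
u(t,x)&=u_p(t)\e^{ipx}+u_q(t)\e^{iqx}+\eps^{1/2}r_u(t,x),\\
v(t,x)&=v_p(t)\e^{ipx}+v_q(t)\e^{iqx}+\eps^{1/2}r_v(t,x),
\end{aligned}
\end{equation}
with
\begin{equation}\label{moduli}
|u_q(t)|^2=|v_p(t)|^2=K_\gamma(\eps^2t),\qquad |u_p(t)|^2=|v_q(t)|^2=1-K_\gamma(\eps^2t).
\end{equation}
The remainders $r=r_u,r_v$ are smooth in time and analytic in space, and
\begin{equation}\label{rem}
\sup_{|t|\leq\eps^{-3}}|\wh r_j(t)|\leq C\min\Big(1,\frac{\eps^{1/2}}{\gamma(1-2\gamma)}\Big)\,\eps^{\delta_j/2},\qquad j\in\Z.
\end{equation}
In particular, with $C_\gamma=C/(\gamma(1-2\gamma))$ and $\rho=|\ln\eps|/(4M)$,
\begin{equation}\label{rem2}
\sup_{|t|\leq\eps^{-3}}|\wh r_j(t)|\leq C\e^{-|j|/M}\qquad\text{and}\qquad
\sup_{|t|\leq\eps^{-3}}|\wh r_j(t)|\leq C_\gamma\e^{-\rho|j|}.
\end{equation}
\end{theo}

This is \cite[Theorem 1.1]{GPT}, where $p\neq q$ is implicit, with the same function $K_\gamma$, the same time interval and the same range of $\eps$. One clause differs. In \cite{GPT}, for fixed $\gamma$, the remainder is said to satisfy
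\begin{equation}\label{printed}
\sup_{|t|\leq\eps^{-3}}|\wh r_j(t)|\leq C_0\e^{-\rho|j|},\qquad j\in\Z,
\end{equation}
uniformly in $\eps$, $p$ and $q$. If the rate $\rho$ may depend on the modes, this is the first bound in \eqref{rem2}. If it may not, the second bound gives \eqref{printed} on any range $M\leq\Lambda|\ln\eps|$, with $\rho=1/(4\Lambda)$. Without such a restriction the claim is false, for any choice of solution.

\begin{prop}\label{sharp}
Fix $0<\gamma<1/2$ and $C_0,\rho>0$. There are $\eps_1,\Lambda>0$ such that, if $0<\eps<\eps_1$, $p\neq q$, and some solution of \eqref{cauchy} satisfies \eqref{descr}, \eqref{moduli} and \eqref{printed}, then $M\leq\Lambda|\ln\eps|$.
\end{prop}

\subsection{Growth of Sobolev norms in linear Schr\"odinger equations}
The uniform bound is used in \cite{GPT} to study
\begin{equation}\label{lin}
i\partial_tu+\partial_x^2u+V(t,x)u=0,\qquad (t,x)\in\R\times\T,
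\end{equation}
through the choice $V=-\eps^2|v|^2$. Their second theorem is not affected by the correction above, and we recover it in a few lines.

\begin{theo}\label{thm3}
Let $s>0$ and $\alpha\geq1$. For large integers $q$ there are times $T_q\to+\infty$, real potentials $V_q$ and corresponding solutions $u^q$ of \eqref{lin}, smooth in time and analytic in space on $[0,T_q]\times\T$, such that
\begin{itemize}
\item $|(\wh{V_q})_j(t)|\leq\e^{-|j|^{1/\alpha}}$ for all $j\in\Z$ and $0\leq t\leq T_q$,
\item $\|u^q(0)\|_{H^s}=1$ and $\|u^q(T_q)\|_{H^s}\geq C_{\alpha,s}(\ln T_q)^{s\alpha}$, with $C_{\alpha,s}>0$.
\end{itemize}
\end{theo}

Examples of logarithmic growth go back to Bourgain \cite{Bou}. For logarithmic upper bounds with analytic potentials, see \cite{Bou} and Wang \cite{Wang}.

\subsection{Plan of the paper}
Section \ref{Sect2} reduces \eqref{cauchy} to one equation and bounds all its modes but two. Section \ref{Sect3} treats these two modes and defines $K_\gamma$, and Section \ref{Sect4} completes the proof of Theorem \ref{thm1}. Proposition \ref{sharp} and Theorem \ref{thm3}, which play no role in that proof, are established in Sections \ref{Sect5} and \ref{Sect6}.

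\section{The external modes}\label{Sect2}

\subsection{Principle of the proof}\label{Sect21}
There are three steps.
\begin{itemize}
\item A Galilean transformation and a dilation send $p,q$ to $-1,1$, and we take for $v$ the mirror image of $u$. This leaves one equation with one small parameter $\mu\leq4\eps^2$. The two \emph{internal} modes $\pm1$ span the kernel of its linear part.
\item The other modes, called \emph{external}, remain of size $\mu$. This follows from Gronwall's lemma after adding two explicit correctors.
\item The exact mass and energy then keep the internal modes close to a fixed closed curve, with an error that does not grow in time. Only the position along the curve remains to be found, and this is done by separation of variables.
\end{itemize}

The reflection ansatz was used by Yang \cite{Yang} for the Manakov system. The correctors are a normal form in the sense of Shatah \cite{Sha}, also known as differentiation by parts \cite{BIT,GKO}. The resonant terms are harmless because of a cancellation observed in \cite{GPT}: they conserve $|\wh u_n|^2+|\wh v_n|^2$. Mass and energy were used near a two-dimensional lowest spectral subspace by Bambusi and Sacchetti \cite{BS}. The variables of Section \ref{Sect3} are the Stokes parameters of nonlinear optics (see e.g.\ \cite{DGW}), and in these variables the reduced model is Euler's top. Bounds by successive powers of the small parameter, as in \eqref{rem}, are known as energy strata; see \cite{Xie} and its references.

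In Sections \ref{Sect2}--\ref{Sect4} we assume $0<\eps<\min(\eps_0,\gamma^2)$, where $\eps_0\leq\e^{-4}$ is a small absolute constant. In these sections the constants $C$, and those implied by $\Oc$, are absolute.

\subsection{Reduction to a single equation}
Put
\[
c=\frac{p+q}2,\qquad d=\frac{q-p}2,\qquad \mu=\frac{\eps^2}{d^2}\leq4\eps^2,\qquad \tau=\eps^2t,\qquad y=d(x-2ct),
\]
and look for a solution of the form
\begin{equation}\label{ansatz}
u=\e^{i(cx-(c^2+d^2)t)}\,w(\tau,y),\qquad v=\e^{i(cx-(c^2+d^2)t)}\,w(\tau,-y),
\end{equation}
where $w=\sum_{n\text{ odd}}w_n(\tau)\e^{iny}$. For odd $n$ the number $c+nd$ is an integer, equal to $q$ for $n=1$ and to $p$ for $n=-1$. So $u$ and $v$ are $2\pi$-periodic, their spectrum is contained in the set of these integers, and
\begin{equation}\label{dict}
|\wh u_{c+nd}|=|w_n|,\qquad |\wh v_{c+nd}|=|w_{-n}|,\qquad \delta_{c+nd}=\frac{|n|-1}2.
\end{equation}
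With a dot for $\partial_\tau$, both equations in \eqref{cauchy} become
\begin{equation}\label{eqw}
i\dot w=\mu^{-1}Lw+N(w),\qquad L=-\partial_y^2-1,\qquad N(w)(y)=|w(-y)|^2w(y).
\end{equation}
We choose the initial datum
\[
w(0,y)=\sqrt\gamma\,\e^{iy}+\sqrt{1-\gamma}\,\e^{-iy}.
\]

Set $R=\eps^{-1/4}\geq2$, and let $\Fc$ be the Banach space of Fourier series with odd frequencies for which
\[
\|z\|=\sum_{n=1,3,5,\dots}R^{n}\big(|z_n|^2+|z_{-n}|^2\big)^{1/2}<\infty.
\]
We have $\|z\|\leq\sum_nR^{|n|}|z_n|\leq\sqrt2\,\|z\|$, and the weight $R^{|n|}$ is submultiplicative. Hence every trilinear convolution with coefficients of modulus at most $1$ is bounded on $\Fc$ by an absolute constant. Moreover $\e^{-i\tau L/\mu}$ is a strongly continuous group of isometries of $\Fc$. Picard iteration therefore gives a solution of \eqref{eqw}, continuous with values in $\Fc$, which extends as long as $\|w\|$ stays bounded. It is analytic in $y$ because $R>1$, and the equation then shows that it is smooth in $(\tau,y)$. Pairing \eqref{eqw} with $w$ and with $\dot w$ gives the conservation of mass and energy:
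\begin{equation}\label{cons}
\sum_n|w_n|^2=1,\qquad \frac1\mu\sum_n(n^2-1)|w_n|^2+\frac1{4\pi}\int_0^{2\pi}|w(y)|^2|w(-y)|^2\,\dd y=\text{const}.
\end{equation}

\subsection{Estimate of the external modes}
Let $Q$ be the projection on the modes $|n|\geq3$, and write
\[
w=\ell+h,\qquad \ell=a\,\e^{iy}+b\,\e^{-iy},\qquad h=Qw.
\]
By \eqref{cons}, $\|\ell\|\leq R$.

\begin{prop}\label{ext}
The solution $w$ exists for $|\tau|\leq\eps^{-1}$, and on this interval $\|h\|\leq C\mu R^3\leq1$. In particular
\begin{equation}\label{high}
\sum_{|n|\geq3}R^{|n|-3}|w_n|\leq C\mu\qquad\text{and}\qquad\sum_{|n|\geq3}|n|\,|w_n|\leq C\mu.
\end{equation}
\end{prop}

\begin{proof}
We have $N(w)_n=\sum_{j-k+m=n}w_{-j}\ov{w_{-k}}w_m$, and for the indices of this sum
\[
\Omega:=n^2-j^2+k^2-m^2=2(n-j)(n-m).
\]
The terms with $\Omega=0$, that is $m=n$ or $j=n$, add up to $(A(w)w)_n$, where
\[
(A(w)z)_n=\Big(\sum_{k\neq n}|w_{-k}|^2\Big)z_n+Sz_{-n},\qquad S=\sum_k\ov{w_{-k}}w_k\in\R.
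\]
Thus $\mu^{-1}L+A(w)$ acts on each pair $(z_n,z_{-n})$ by a real symmetric matrix. Consequently the linear operator $\D=i\partial_\tau-\mu^{-1}L-A(w)$ commutes with $Q$, and the Euclidean norm of each pair varies no faster than that of the corresponding pair of $\D z$. Integrating and summing over the pairs, we get
\begin{equation}\label{duh}
\|z(\tau)\|\leq\|z(0)\|+\Big|\int_0^\tau\|\D z\|\Big|.
\end{equation}

By \eqref{eqw}, $\D w$ is the sum of the terms with $\Omega\neq0$. To cancel them, set
\[
B(w)_n=\sum_{\substack{j-k+m=n\\ \Omega\neq0}}\frac{w_{-j}\ov{w_{-k}}w_m}{\Omega}.
\]
When $i\partial_\tau-\mu^{-1}(n^2-1)$ is applied to one of these monomials, the linear part of \eqref{eqw} produces the factor $-\Omega/\mu$. Therefore
\[
\D\big(w+\mu B(w)\big)=\mu G(w),\qquad G(w):=i\,\dd B(w)[-iN(w)]-A(w)B(w),
\]
where $\dd$ is the real differential. The maps $B$ and $G$ are bounded homogeneous real polynomials on $\Fc$, of degrees $3$ and $5$, so that
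\[
\|B(w)\|\leq C\|w\|^3,\qquad\|G(w)\|\leq C\|w\|^5,\qquad\|\dd G(w)\|\leq C\|w\|^4.
\]
We also cancel the part of $QG(w)$ that does not involve $h$. Since $L\geq8$ on the range of $Q$, we may define
\[
g=L^{-1}QG(\ell),\qquad z=h+\mu QB(w)+\mu^2g,
\]
and then
\[
\D z=\mu Q\big(G(w)-G(\ell)\big)+\mu^2\big(i\dot g-A(w)g\big).
\]

Consider an interval in $[-\eps^{-1},\eps^{-1}]$, containing $0$, on which $\|h\|\leq1$, and hence $\|w\|\leq2R$. Since $L\ell=0$, we have $\|\dot\ell\|\leq\|N(w)\|\leq CR^3$. Thus $\|g\|\leq CR^5$ and $\|\dot g\|\leq CR^7$. As $\mu R^4\leq4\eps$, it follows that
\[
\|z-h\|\leq C\mu R^3,\qquad\|\D z\|\leq C\mu R^4\|h\|+C\mu^2R^7\leq C\eps\big(\|h\|+\mu R^3\big).
\]
Since $h(0)=0$, inequality \eqref{duh} gives
\[
\|h(\tau)\|\leq C\mu R^3+C\eps\Big|\int_0^\tau\|h\|\Big|.
\]
By Gronwall's lemma, $\|h\|\leq C\mu R^3\leq4C\eps$. This is less than $1/2$ if $\eps_0$ is small, so by continuity the solution and the bound extend to all $|\tau|\leq\eps^{-1}$. The second bound in \eqref{high} follows from the first, because $n\leq3R^{n-3}$ for $n\geq3$.
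\end{proof}

\section{The reduced model}\label{Sect3}

Put $\kappa=1-2\gamma\in\,]0,1[$, so that $1-\kappa^2=4\gamma(1-\gamma)\geq2\gamma$. We describe the internal modes by the real quantities $I,X,Y,Z$ and the complex number $\zeta$ defined by
\[
I=|a|^2+|b|^2,\qquad X+iY=2\ov ab,\qquad Z=|b|^2-|a|^2,\qquad\zeta=Z+i\sqrt2\,Y.
\]
At $\tau=0$ we have $\zeta=\kappa$ and $X>0$.

\begin{lemm}\label{top}
For $|\tau|\leq\eps^{-1}$ we have $I=1+\Oc(\mu)$, $X>0$, and
\begin{equation}\label{circle}
\dot\zeta=i\sqrt2\,X\zeta+\Oc(\mu),\qquad|\zeta|^2=\kappa^2+\Oc(\mu),\qquad X^2=1-\kappa^2+Y^2+\Oc(\mu).
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{high}, $w=\ell+\Oc(\mu)$ uniformly in $y$. Since $|\ell(-y)|^2=I+\ov ab\,\e^{2iy}+a\ov b\,\e^{-2iy}$, the modes $\pm1$ of \eqref{eqw} read
\[
i\dot a=Ia+\ov ab^2+\Oc(\mu),\qquad i\dot b=Ib+\ov ba^2+\Oc(\mu).
\]
Hence $\dot Z=-2XY+\Oc(\mu)$ and $\dot Y=XZ+\Oc(\mu)$, which is the first relation in \eqref{circle}.

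Conservation of mass gives $I=1+\Oc(\mu)$. By \eqref{high}, the first term of the energy in \eqref{cons} is $\Oc(\mu)$, and the second is
\[
\tfrac12I^2+\mathrm{Re}\,(\ov a^2b^2)+\Oc(\mu)=\tfrac12+\tfrac14(X^2-Y^2)+\Oc(\mu).
\]
Comparing with $\tau=0$ yields the third relation. Subtracting it from the identity $X^2+Y^2+Z^2=I^2$ yields the second. Finally $X^2\geq2\gamma-C\eps^2>0$, because $\gamma>\eps^{1/2}$, so $X$ keeps its sign.
\end{proof}

If the errors in \eqref{circle} are dropped, then $\zeta=\kappa\e^{i\theta}$ with $\dot\theta=f(\theta)$, where
\[
f(\theta)=\sqrt{2(1-\kappa^2)+\kappa^2\sin^2\theta},\qquad 2\gamma+\sin^2\theta\leq f(\theta)^2\leq2.
\]
This scalar equation is our reduced model. Accordingly, we define
\begin{equation}\label{defK}
F(\theta)=\int_0^\theta\frac{\dd\theta'}{f(\theta')},\qquad T_\gamma=F(\pi),\qquad K_\gamma\big(F(\theta)\big)=\frac{1-\kappa\cos\theta}2.
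\end{equation}
Since $F$ is a smooth diffeomorphism of $\R$, this defines a smooth function $K_\gamma:\R\to[\gamma,1-\gamma]$.

\begin{lemm}\label{lemK}
The function $K_\gamma$ is $2T_\gamma$-periodic, $K_\gamma(0)=\gamma$, $K_\gamma(T_\gamma)=1-\gamma$, and $0<T_\gamma<C|\ln\gamma|$. Moreover $\sqrt{K_\gamma}$ and $\sqrt{1-K_\gamma}$ are $1$-Lipschitz.
\end{lemm}

\begin{proof}
The first three claims follow from $F(0)=0$ and $F(\theta+\pi)=F(\theta)+T_\gamma$. Next, since $\gamma<1/2$,
\[
T_\gamma\leq2\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{2\gamma+(2\theta/\pi)^2}}=\pi\,\mathrm{arsinh}\frac1{\sqrt{2\gamma}}<C|\ln\gamma|.
\]
The last claim follows from
\[
|\dot K_\gamma|=\tfrac12\kappa|\sin\theta|\,f(\theta)\leq\sqrt{1-\kappa^2\cos^2\theta}=2\sqrt{K_\gamma(1-K_\gamma)}.
\]
\end{proof}

\begin{rema}
From \eqref{defK} one finds $\dot K_\gamma^2=\big(2K_\gamma(1-K_\gamma)\big)^2-\big(2\gamma(1-\gamma)\big)^2$. So $K_\gamma$ is the pendulum solution of \cite{GPT}.
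\end{rema}

\section{Proof of Theorem \ref{thm1}}\label{Sect4}

Set $\eta=\min\big(\eps^{1/2},\eps/(\gamma\kappa)\big)$, and note that $\eta\geq\eps$.

\begin{lemm}\label{compa}
For $|\tau|\leq\eps^{-1}$,
\[
|a(\tau)|=\sqrt{K_\gamma(\tau)}+\Oc(\eta),\qquad|b(\tau)|=\sqrt{1-K_\gamma(\tau)}+\Oc(\eta).
\]
\end{lemm}

\begin{proof}
Recall that $2|a|^2=I-Z$ and $2|b|^2=I+Z$. If $\kappa<\eps^{1/2}$, then $\eta=\eps^{1/2}$ and $|Z|\leq|\zeta|\leq C\eta$. In this case $|a|^2$, $|b|^2$ and $K_\gamma$ are all equal to $\frac12+\Oc(\eta)$, and the result follows.

Assume now that $\kappa\geq\eps^{1/2}$. By \eqref{circle}, $|\zeta|=\kappa+\Oc(\mu/\kappa)\geq\kappa/2$, so we can write $\zeta=|\zeta|\e^{i\phi}$ with $\phi$ smooth and $\phi(0)=0$. Since $2Y^2=|\zeta|^2\sin^2\phi$, the relations \eqref{circle} give
\[
\dot\phi=\sqrt2\,X+\Oc(\mu/\kappa),\qquad2X^2=f(\phi)^2+\Oc(\mu).
\]
As $X>0$ and $f^2\geq2\gamma$, the function $\sigma=F(\phi)$ satisfies
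\[
\dot\sigma=\frac{\dot\phi}{f(\phi)}=1+\Oc\Big(\frac\mu{\gamma\kappa}\Big),\qquad\text{whence}\qquad\sigma(\tau)=\tau+\Oc\Big(\frac\eps{\gamma\kappa}\Big).
\]
On the other hand $Z=\kappa\cos\phi+\Oc(\mu/\kappa)$, so $|a|^2=K_\gamma(\sigma)+\Oc(\mu/\kappa)$ by \eqref{defK}. Using $K_\gamma\geq\gamma$ and then Lemma \ref{lemK}, we obtain
\[
|a|=\sqrt{K_\gamma(\sigma)}+\Oc\Big(\frac\mu{\kappa\sqrt\gamma}\Big)=\sqrt{K_\gamma(\tau)}+\Oc\Big(\frac\eps{\gamma\kappa}\Big).
\]
The same holds for $b$, with $1-K_\gamma$ in place of $K_\gamma$. Finally $\kappa+2\gamma=1$ gives $\eps/(\gamma\kappa)=\eps/\gamma+2\eps/\kappa\leq3\eps^{1/2}$, so that $\eps/(\gamma\kappa)\leq3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The properties of $K_\gamma$ and $T_\gamma$ are those of Lemma \ref{lemK}. Let $(u,v)$ be given by \eqref{ansatz}, for $|t|\leq\eps^{-3}$. Since $X>0$, neither $a$ nor $b$ vanishes. By \eqref{dict} we can therefore define the smooth functions
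\[
u_q=\sqrt{K_\gamma}\,\frac{\wh u_q}{|a|},\qquad v_p=\sqrt{K_\gamma}\,\frac{\wh v_p}{|a|},\qquad u_p=\sqrt{1-K_\gamma}\,\frac{\wh u_p}{|b|},\qquad v_q=\sqrt{1-K_\gamma}\,\frac{\wh v_q}{|b|},
\]
where $K_\gamma$, $a$ and $b$ are evaluated at $\eps^2t$. They satisfy \eqref{moduli}. The remainders defined by \eqref{descr} are smooth in time and analytic in space, because $w$ is.

For $j\in\{p,q\}$, Lemma \ref{compa} gives $\eps^{1/2}|\wh r_j|\leq C\eta$. For $j=c+nd$ with $n$ odd and $|n|\geq3$, \eqref{dict} and \eqref{high} give
\[
\eps^{1/2}|\wh r_j|\leq C\mu R^{3-|n|}\leq C\eps^{3/2}\eps^{\delta_j/2}\leq C\eta\,\eps^{\delta_j/2}.
\]
All other coefficients vanish, and \eqref{rem} is proved. Lastly, $|j|\leq M(1+2\delta_j)$ and $\eps\leq\e^{-4}$ imply
\[
\eps^{\delta_j/2}\leq\e^{1-|j|/M}\qquad\text{and}\qquad\eps^{(1+\delta_j)/2}\leq\eps^{|j|/(4M)},
\]
which gives \eqref{rem2}.
\end{proof}

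\begin{rema}
It is important that the errors in \eqref{circle} do not grow with $\tau$. In \cite[Section 4]{GPT} the action of the pendulum is controlled up to $\Oc(\eps^2\tau)$. Since the frequency depends on the action, that bound alone determines the angle only up to $\Oc(\eps^2\tau^2)$, which is not small at $\tau=\eps^{-1}$. Here the loss is avoided by using the exact energy together with the bound \eqref{high}, and this is the purpose of the corrector $g$.
\end{rema}

\section{Proof of Proposition \ref{sharp}}\label{Sect5}

In this section the constants depend on $\gamma$, $C_0$ and $\rho$. Set $U_j=\e^{ij^2t}\wh u_j$ and $W_j=\e^{ij^2t}\wh v_j$. Then
\begin{equation}\label{inter}
i\partial_tU_j=\eps^2\sum_{j_1-j_2+j_3=j}\e^{i(j^2-j_1^2+j_2^2-j_3^2)t}\,W_{j_1}\ov{W_{j_2}}U_{j_3},
\end{equation}
and similarly for $W$. By hypothesis $U$ and $W$ are bounded in $\ell^1(\Z)$, so their derivatives are $\Oc(\eps^2)$ in this space. Hence, for $0\leq t\leq2$ and up to $\Oc(\eps^{1/2})$ in $\ell^1(\Z)$, they coincide with the sequences supported on $\{p,q\}$ whose entries are $u_p(0),u_q(0)$ and $v_p(0),v_q(0)$ respectively. These four numbers have modulus at least $\sqrt\gamma$.

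Suppose that $|q|=M$, the other case being symmetric. Take $j=2q-p$, so that $j\notin\{p,q\}$ and $|j|\geq M$. The only triple in $\{p,q\}^3$ that occurs in \eqref{inter} is $(q,p,q)$. Thus
\[
i\partial_tU_j=\eps^2\big(\beta\,\e^{i\omega t}+\Oc(\eps^{1/2})\big),\qquad\beta=v_q(0)\ov{v_p(0)}u_q(0),\qquad\omega=2(q-p)^2,
\]
with $|\beta|\geq\gamma^{3/2}$ and $2\leq\omega\leq8M^2$. We integrate over $[0,\pi/\omega]$ and use \eqref{printed} at both ends. For small $\eps$ this gives
\[
2C_0\eps^{1/2}\e^{-\rho M}\geq\frac{\eps^2}\omega\big(2|\beta|-\Oc(\eps^{1/2})\big)\geq\frac{\eps^2\gamma^{3/2}}{8M^2}.
\]
Therefore $\e^{\rho M/2}\leq C\eps^{-3/2}$, and so $M\leq\Lambda|\ln\eps|$. \qed

\section{Proof of Theorem \ref{thm3}}\label{Sect6}

We follow the construction of \cite{GPT}. Take
\[
p=0,\qquad\gamma=q^{-2s},\qquad\eps=\e^{-2q^{1/\alpha}},\qquad T_q=\eps^{-2}T_\gamma.
\]
For large $q$ the hypotheses of Theorem \ref{thm1} hold. Moreover $\eps^{-2}\leq T_q\leq\eps^{-3}$, because $\pi/\sqrt2\leq T_\gamma\leq C|\ln\gamma|$. Let $(u,v)$ be the solution \eqref{ansatz} and set $V_q=-\eps^2|v|^2$, so that $u$ solves \eqref{lin}. The spectrum of $V_q$ lies in $q\Z$. Since $\|w\|\leq2R$ by Proposition \ref{ext},
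\[
|(\wh{V_q})_{kq}|\leq\eps^2\sum_n|w_n|\,|w_{n+2k}|\leq8\eps^2R^{2-2|k|}\leq\eps^{|k|/2}\leq\e^{-|kq|^{1/\alpha}}.
\]
With $\|u\|_{H^s}^2=\sum_j(1+j^2)^s|\wh u_j|^2$, the initial datum satisfies $\|u(0)\|_{H^s}^2\leq1+2^s$. At time $T_q$ we have $|\wh u_q|=\sqrt{1-\gamma}+\Oc(\eps^{1/2})\geq1/2$. As $\ln T_q\leq6q^{1/\alpha}$, we obtain
\[
\|u(T_q)\|_{H^s}\geq\frac{q^s}2\geq\frac12\Big(\frac{\ln T_q}6\Big)^{s\alpha}.
\]
It remains to set $u^q=u/\|u(0)\|_{H^s}$. \qed

\end{document}
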